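\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ha}{\mathbb{H}}
\newcommand{\e}{\mathbf{e}}
\renewcommand\theta{\vartheta}
\renewcommand\phi{\varphi}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\Aut{\operatorname{Aut}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Mock Maass theta functions]{A short proof of Zwegers' theorems on mock Maass theta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Zwegers' results on mock Maass theta functions and their modular completions. The two functions arise from one Gaussian kernel by applying the same cutoff to two different variables. The formula for their difference is then a rearrangement of four step functions.
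\end{abstract}
\maketitle

\section{Introduction}
Ramanujan's series $\sigma$ and its companion $\sigma^*$,
\begin{equation*}
\sigma(q)=\sum_{n\geq0}\frac{q^{n(n+1)/2}}{\prod_{k=1}^n(1+q^k)},\qquad
\sigma^*(q)=2\sum_{n\geq1}\frac{(-1)^nq^{n^2}}{\prod_{k=1}^n(1-q^{2k-1})},
\end{equation*}
were expanded by Andrews, Dyson and Hickerson \cite{ADH} as sums over cones in an indefinite lattice (compare \cite[(1.1)]{zwegers}):
\begin{equation}\label{sigma}
\begin{split}
q^{1/24}\sigma(q)&=\sum_{|j|<|n+\frac16|}(-1)^{n+j}q^{\frac32(n+\frac16)^2-j^2},\\
q^{-1/24}\sigma^*(q)&=\sum_{2|j|>3|n+\frac16|}(-1)^{n+j}q^{j^2-\frac32(n+\frac16)^2}.
\end{split}
\end{equation}
Write the sum of these two series as $\sum_{n\equiv1\,(24)}T(n)q^{|n|/24}$. Cohen \cite{cohen} proved that
\begin{equation*}
\phi_0(x+iy):=y^{1/2}\sum_{n\equiv1\,(24)}T(n)\,e^{2\pi inx/24}K_0(2\pi|n|y/24)
\end{equation*}
is a Maass waveform, with eigenvalue $1/4$ for $\Delta_0=-y^2(\partial_x^2+\partial_y^2)$.

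Zwegers \cite{zwegers} carried out this construction for general indefinite binary forms and cones. It yields an eigenfunction $\Phi$ of $\Delta_0$ which need not be modular. His main result is that $\Phi$ becomes a modular function $\widehat\Phi$ after adding two explicit correction terms, one for each edge of the cone. He also computed $(\Delta_0-\frac14)\widehat\Phi$. The longest part of his proof is the comparison of $\Phi$ with $\widehat\Phi$. It uses two quadratic form identities for the convergence of $\Phi$, several evaluations of integrals over lines and half-lines, and a sign identity proved by cases.

The closest later work is that of Li and Roehrig \cite[\S3.1]{LR}, who treat even anisotropic lattices. They write $\widehat\Phi$ as an integral of Siegel's theta function \cite{siegel} over an interval, and so obtain its modularity from the known modularity of that function. They also observe that the signs in Zwegers' definitions are governed by the ratio of the two light-cone coordinates of a lattice vector. We use both ideas. For the comparison of $\Phi$ with $\widehat\Phi$ they leave the termwise identity to the reader and quote Zwegers' theorem.

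In this paper we make that comparison immediate. Each non-isotropic vector $\nu$ contributes to Siegel's theta function a term $G(\nu,t)$ which, as a function of $t\in\R$, is symmetric about a point $s=s(\nu)$. If $\chi$ is the indicator function of the interval, then, with the characteristics suppressed,
\begin{equation*}
\widehat\Phi=\sum_\nu\int_\R\chi(t)\,G(\nu,t)\,dt,\qquad
\Phi=\sum_\nu\int_\R\chi(s)\,G(\nu,t)\,dt.
\end{equation*}
Now $\chi=h_1-h_2$ is a difference of two step functions, and we show that the two correction terms are the same expression with the weights $h_i(t)-h_i(s)$. This proves the comparison, and the convergence of $\Phi$ comes with it. Of the ingredients listed above, only one integral over $\R$ remains, and it is the definition of $K_0$. For a closed geodesic, trading a restriction on $t$ for one on $\nu$ is the classical unfolding that goes back to Hecke \cite{hecke}; as recalled in \cite{LR}, it produces the waveforms of Maass \cite{maass}.

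To be self-contained we also prove the transformation laws and the differential equation. Here the route is the usual one, as in \cite{zwegers}, with shorter computations. In particular, the standard device of a partial Fourier transform (see for example \cite[\S5]{borcherds}) removes the complex Gaussian integrals. The three main theorems are proved in their original generality, and the only results quoted for them are the Fourier transform of a real Gaussian, Fourier inversion and Poisson summation.

Section \ref{results} contains the statements, section \ref{conv} deals with convergence, and section \ref{proofs} gives the proofs. The last three sections recover the applications along the lines of \cite{zwegers}: the action of automorphisms, Cohen's example, and a family of Maass waveforms.

\section{Definitions and statement of results}\label{results}
Let $A$ be a symmetric $2\times2$ integer matrix with $\det A<0$, and put $B(\nu,\mu)=\nu^TA\mu$ and $Q(\nu)=\frac12B(\nu,\nu)$. Fix any $P\in\operatorname{GL}_2(\R)$ with $A=P^T\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)P$, and set
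\begin{equation*}
c(t):=P^{-1}\begin{pmatrix}e^t\\-e^{-t}\end{pmatrix},\qquad
c^\perp(t):=P^{-1}\begin{pmatrix}e^t\\e^{-t}\end{pmatrix}\qquad(t\in\R).
\end{equation*}
Then $C_Q:=c(\R)$ is a branch of the hyperbola $Q=-1$; the other branch belongs to $-P$. For $c_i\in C_Q$ we write $c_i=c(t_i)$ and $c_i^\perp=c^\perp(t_i)$.

Throughout, $a,b\in\R^2$, $c_0,c_1,c_2\in C_Q$ and $\tau=x+iy\in\Ha$. We use $\e(z)=e^{2\pi iz}$, $q^r=\e(r\tau)$ and $\sgn(0)=0$. For $z>0$ the Bessel function is
\begin{equation}\label{bessel}
K_0(z)=\int_0^\infty e^{-z\cosh t}\,dt=\int_\R e^{-z\cosh2t}\,dt.
\end{equation}
The integral shows that $K_0$ and each of its derivatives is $O(e^{-z})$ for $z\geq1$.

\begin{definition}
If $Q$ has no zero on $a+\Z^2$, the \emph{mock Maass theta function} is
\begin{equation*}
\Phi_{a,b}^{c_1,c_2}(\tau):=y^{1/2}\!\sum_{\nu\in a+\Z^2}\!\e\bigl(Q(\nu)x+B(\nu,b)\bigr)
\Bigl\{\rho(\nu)K_0(2\pi Q(\nu)y)+\rho^\perp(\nu)K_0(-2\pi Q(\nu)y)\Bigr\},
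\end{equation*}
where terms with coefficient zero are omitted and
\begin{equation*}
\begin{split}
\rho(\nu)&:=\tfrac12\sgn(t_2-t_1)\bigl[1-\sgn(B(\nu,c_1)B(\nu,c_2))\bigr],\\
\rho^\perp(\nu)&:=\tfrac12\sgn(t_2-t_1)\bigl[1-\sgn(B(\nu,c_1^\perp)B(\nu,c_2^\perp))\bigr].
\end{split}
\end{equation*}
\end{definition}

\begin{definition}
For arbitrary $a$ and $b$, the \emph{completion} is
\begin{equation*}
\widehat\Phi_{a,b}(\tau)=\widehat\Phi_{a,b}^{c_1,c_2}(\tau):=y^{1/2}\sum_{\nu\in a+\Z^2}\e(B(\nu,b))\,q^{Q(\nu)}\int_{t_1}^{t_2}e^{-\pi yB(\nu,c(t))^2}dt.
\end{equation*}
\end{definition}

The following three statements are Theorems 2.4, 2.6 and 2.7 of \cite{zwegers}. The first says that the completion is modular.

\begin{theorem}\label{modtrans}
Let $A^*$ be the vector of diagonal entries of $A$ and let $\omega=\frac12A^{-1}A^*$. For $\lambda\in\Z^2$ and $\mu\in A^{-1}\Z^2$ we have
\begin{equation*}
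\widehat\Phi_{a+\lambda,b+\mu}=\e(B(a,\mu))\,\widehat\Phi_{a,b},\qquad\widehat\Phi_{-a,-b}=\widehat\Phi_{a,b}.
\end{equation*}
Moreover,
\begin{equation*}
\begin{split}
\widehat\Phi_{a,b}(\tau+1)&=\e\bigl(-Q(a)-B(a,\omega)\bigr)\,\widehat\Phi_{a,a+b+\omega}(\tau),\\
\widehat\Phi_{a,b}(-1/\tau)&=\frac{\e(B(a,b))}{\sqrt{-\det A}}\sum_{p\in A^{-1}\Z^2/\Z^2}\widehat\Phi_{p-b,a}(\tau).
\end{split}
\end{equation*}
\end{theorem}

The second, and central, statement compares the two functions.

\begin{theorem}\label{split}
Put
\begin{equation*}
\phi_{a,b}^{c_0}(\tau):=y^{1/2}\sum_{\nu\in a+\Z^2}\e(B(\nu,b))\,q^{Q(\nu)}\alpha_{t_0}(\nu y^{1/2}),
\end{equation*}
where
\begin{equation*}
\alpha_{t_0}(\nu):=\begin{cases}
\int_{t_0}^\infty e^{-\pi B(\nu,c(t))^2}dt&\text{if }B(\nu,c_0)B(\nu,c_0^\perp)>0,\\
-\int_{-\infty}^{t_0}e^{-\pi B(\nu,c(t))^2}dt&\text{if }B(\nu,c_0)B(\nu,c_0^\perp)<0,\\
0&\text{otherwise.}
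\end{cases}
\end{equation*}
If $Q$ has no zero on $a+\Z^2$, then
\begin{equation*}
\widehat\Phi_{a,b}^{c_1,c_2}=\Phi_{a,b}^{c_1,c_2}+\phi_{a,b}^{c_1}-\phi_{a,b}^{c_2},
\end{equation*}
and all four series converge absolutely.
\end{theorem}

The function $\Phi$ is annihilated by $\Delta_0-\frac14$ (see Remark \ref{eigen}). The third statement gives the effect of this operator on the completion.

\begin{theorem}\label{diff}
Put
\begin{equation*}
\theta_{a,b}^{c_0}(\tau):=y^{3/2}\sum_{\nu\in a+\Z^2}\e(B(\nu,b))\,B(\nu,c_0)B(\nu,c_0^\perp)\,
e^{\frac{\pi i}2\tau B(\nu,c_0^\perp)^2-\frac{\pi i}2\overline\tau B(\nu,c_0)^2}.
\end{equation*}
Then, for all $a$ and $b$,
\begin{equation*}
\Bigl(\Delta_0-\frac14\Bigr)\widehat\Phi_{a,b}^{c_1,c_2}=\frac\pi2\bigl(\theta_{a,b}^{c_2}-\theta_{a,b}^{c_1}\bigr).
\end{equation*}
\end{theorem}

\section{Convergence for $\widehat\Phi$ and $\phi$}\label{conv}
We work in the light-cone coordinates $(u,v)^T=P\nu$, in which
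\begin{equation}\label{coord}
Q(\nu)=uv,\qquad B(\nu,c(t))=ve^t-ue^{-t},\qquad B(\nu,c^\perp(t))=ve^t+ue^{-t}.
\end{equation}
The function $R(t)=R_\nu(t):=u^2e^{-2t}+v^2e^{2t}$ satisfies $R''=4R$ and, with $Q=Q(\nu)$,
\begin{equation}\label{R}
\begin{gathered}
B(\nu,c(t))^2=R-2Q,\qquad B(\nu,c^\perp(t))^2=R+2Q,\\
B(\nu,c(t))\,B(\nu,c^\perp(t))=\tfrac12R'.
\end{gathered}
\end{equation}
Our kernel and its theta series are
\begin{equation*}
\begin{split}
G_\tau(\nu,t)&:=y^{1/2}q^{Q(\nu)}e^{-\pi yB(\nu,c(t))^2}=y^{1/2}\,\e(Q(\nu)x)\,e^{-\pi yR_\nu(t)},\\
\Theta_{a,b}(\tau,t)&:=\sum_{\nu\in a+\Z^2}\e(B(\nu,b))\,G_\tau(\nu,t).
\end{split}
\end{equation*}
Since
\begin{equation}\label{pos}
R_\nu(t)\geq e^{-2|t|}\,\|P\nu\|^2,
\end{equation}
this series and all its termwise derivatives in $x,y,t$ converge absolutely and locally uniformly. Hence the series for $\widehat\Phi$ converges absolutely, and
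\begin{equation}\label{hat}
\widehat\Phi_{a,b}(\tau)=\int_{t_1}^{t_2}\Theta_{a,b}(\tau,t)\,dt.
\end{equation}

For $\phi_{a,b}^{c_0}$ we use a short form of the estimate in \cite[Lemma 4.1]{zwegers}. By \eqref{R}, a non-zero term of this series is, up to a factor of modulus one, the integral of $G_\tau(\nu,t)$ over the half-line $(t-t_0)R'(t_0)>0$. On that half-line
\begin{equation*}
R(t)=R(t_0)\cosh2(t-t_0)+\tfrac12R'(t_0)\sinh2(t-t_0)\geq R(t_0)\cosh2(t-t_0),
\end{equation*}
the equality being a consequence of $R''=4R$. So the term has modulus at most $y^{1/2}K_0(\pi yR_\nu(t_0))$. By \eqref{pos} the series converges absolutely, for every $a$.

\section{Proof of Theorems \ref{modtrans}, \ref{split} and \ref{diff}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{modtrans}]
By \eqref{hat} it is enough to prove the four formulas for $\Theta_{a,b}(\tau,t)$ with $t$ fixed. The first two hold because $B(\nu-a,\mu)\in\Z$ for $\nu\in a+\Z^2$ and $G_\tau$ is even in $\nu$.

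Replacing $\tau$ by $\tau+1$ multiplies $G_\tau(\nu,t)$ by $\e(Q(\nu))$. For $n\in\Z^2$ we have $Q(n)\equiv B(n,\omega)\pmod1$, since $n_i^2\equiv n_i\pmod 2$. Taking $n=\nu-a$ gives
\begin{equation*}
Q(\nu)\equiv B(\nu,a+\omega)-Q(a)-B(a,\omega)\pmod1,
\end{equation*}
which is the third formula.

For the fourth, write $G_\tau(\nu,t)=g_\tau(ue^{-t},ve^t)$ with $g_\tau(u,v)=y^{1/2}\e(xuv)e^{-\pi y(u^2+v^2)}$. The Fourier transform of the real Gaussian $e^{-\pi yv^2}$ gives
\begin{equation*}
\int_\R g_\tau(u,v)\,\e(u'v)\,dv=e^{-\pi yu^2-\pi(xu+u')^2/y}=e^{-\pi|u\tau+u'|^2/y}.
\end{equation*}
The right side is invariant under $(\tau,u,u')\mapsto(-1/\tau,u',-u)$, so it also equals $\int_\R g_{-1/\tau}(u',v')\,\e(-uv')\,dv'$. By Fourier inversion,
\begin{equation*}
g_{-1/\tau}(u',v')=\int_{\R^2}g_\tau(u,v)\,\e(uv'+u'v)\,du\,dv.
\end{equation*}
The map $\nu\mapsto(ue^{-t},ve^t)$ turns $B$ into the pairing $uv'+u'v$ and multiplies areas by $D:=|\det P|=\sqrt{-\det A}$. Therefore
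\begin{equation*}
G_{-1/\tau}(\nu,t)=D\int_{\R^2}G_\tau(\xi,t)\,\e(B(\xi,\nu))\,d\xi.
\end{equation*}
We insert this into $\Theta_{a,b}$, shift $\xi$ by $b$, and apply Poisson summation for the lattice $A^{-1}\Z^2$, which has covolume $D^{-2}$ and is dual to $\Z^2$ under $B$:
\begin{equation*}
\begin{split}
\Theta_{a,b}(-1/\tau,t)&=D\sum_{n\in\Z^2}\int_{\R^2}G_\tau(\xi-b,t)\,\e(B(\xi,a+n))\,d\xi\\
&=\frac1D\sum_{p\in A^{-1}\Z^2}G_\tau(p-b,t)\,\e(B(p,a)).
\end{split}
\end{equation*}
Writing $B(p,a)=B(a,b)+B(p-b,a)$ and grouping the $p$ modulo $\Z^2$ gives the fourth formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{split}]
For $\nu\in a+\Z^2$ we have $uv=Q(\nu)\neq0$, so we may put
\begin{equation*}
s=s(\nu):=\tfrac12\log|u/v|.
\end{equation*}
Let $h_i(t):=\frac12\sgn(t-t_i)$ and $\chi:=h_1-h_2$. Thus $\chi$ is $\sgn(t_2-t_1)$ times the indicator function of the interval between $t_1$ and $t_2$, with the endpoints counted half. Multiply the identity
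\begin{equation*}
\chi(t)=\chi(s)+\bigl(h_1(t)-h_1(s)\bigr)-\bigl(h_2(t)-h_2(s)\bigr)
\end{equation*}
by $\e(B(\nu,b))\,G_\tau(\nu,t)$ and integrate over $t\in\R$. By the lemma below, the result is the asserted formula for the terms of index $\nu$. Three of the four series converge absolutely by section \ref{conv}, hence so does the fourth.
\end{proof}

\begin{lemma}\label{lem}
Let $Q(\nu)\neq0$. Apart from the factor $\e(B(\nu,b))$, the terms of index $\nu$ in $\widehat\Phi_{a,b}^{c_1,c_2}$, $\Phi_{a,b}^{c_1,c_2}$ and $\phi_{a,b}^{c_i}$ are the integrals $\int_\R w(t)\,G_\tau(\nu,t)\,dt$ with, respectively,
\begin{equation*}
w(t)=\chi(t),\qquad w(t)=\chi(s),\qquad w(t)=h_i(t)-h_i(s).
\end{equation*}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem}]
For $\widehat\Phi$ this is the definition. For the other two, write $Q=Q(\nu)$. Then $|u|=|Q|^{1/2}e^s$ and $|v|=|Q|^{1/2}e^{-s}$, so
\begin{equation}\label{cosh}
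R(t)=2|Q|\cosh2(t-s).
\end{equation}
Hence \eqref{bessel} reads
\begin{equation}\label{full}
\int_\R G_\tau(\nu,t)\,dt=y^{1/2}\,\e(Qx)\,K_0(2\pi|Q|y).
\end{equation}
If $Q>0$, then by \eqref{coord} the functions $B(\nu,c(t))$ and $B(\nu,c^\perp(t))$ are non-zero constant multiples of $\sinh(t-s)$ and $\cosh(t-s)$ respectively. If $Q<0$ the roles are exchanged. So in $\Phi$ the Bessel function with negative argument has coefficient zero, and $K_0(2\pi|Q|y)$ has coefficient
\begin{equation*}
\tfrac12\sgn(t_2-t_1)\bigl[1-\sgn((t_1-s)(t_2-s))\bigr]=\chi(s).
\end{equation*}
With \eqref{full} this is the claim for $\Phi$.

By \eqref{R} and \eqref{cosh}, the product $B(\nu,c_i)B(\nu,c_i^\perp)$ has the sign of $t_i-s$. Away from $t=t_i$, the weight $h_i(t)-h_i(s)$ is the indicator function of $(t_i,\infty)$ if $s<t_i$, and minus that of $(-\infty,t_i)$ if $s>t_i$. If $s=t_i$, the weight is odd in $t-s$ and the kernel is even, so the integral vanishes. These are the three lines in the definition of $\alpha_{t_i}$.
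\end{proof}

\begin{proof}[Proof of Theorem \ref{diff}]
Differentiating $G=y^{1/2}\e(Qx)e^{-\pi yR}$ gives
\begin{equation*}
\begin{split}
\bigl(\Delta_0-\tfrac14\bigr)G&=\bigl(\pi yR-\pi^2y^2(R^2-4Q^2)\bigr)G,\\
-\partial_t^2G&=\bigl(\pi yR''-\pi^2y^2(R')^2\bigr)G.
\end{split}
\end{equation*}
We have $R''=4R$, and $(R')^2=4(R^2-4Q^2)$ by \eqref{R}. Hence
\begin{equation}\label{pde}
\bigl(\Delta_0-\tfrac14\bigr)G=-\tfrac14\,\partial_t^2G,
\end{equation}
and \eqref{hat} yields $(\Delta_0-\frac14)\widehat\Phi_{a,b}=-\frac14\bigl[\partial_t\Theta_{a,b}\bigr]_{t_1}^{t_2}$. Again by \eqref{R}, the term of index $\nu$ in $\theta_{a,b}^{c(t)}$ is $\e(B(\nu,b))$ times $\frac12yR'G=-\frac1{2\pi}\partial_tG$. So $-\frac14\partial_t\Theta_{a,b}=\frac\pi2\theta_{a,b}^{c(t)}$, as required.
\end{proof}

\begin{remark}\label{eigen}
Integrating \eqref{pde} over $\R$ shows that $\Delta_0-\frac14$ annihilates \eqref{full}. In the non-zero terms of $\Phi$ the point $s$ lies between $t_1$ and $t_2$, so $2|Q(\nu)|=R_\nu(s)\gg\|\nu\|^2$ by \eqref{pos}. We may therefore differentiate termwise, and $\Delta_0\Phi=\frac14\Phi$.
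\end{remark}

\begin{remark}
The hypothesis on $a$ in Theorem \ref{split} can be dropped. If $Q(\nu)=0$ and $\nu\neq0$, then by \eqref{coord} neither $B(\nu,c(t))$ nor $B(\nu,c^\perp(t))$ has a zero. So $\rho(\nu)=\rho^\perp(\nu)=0$, and $\alpha_{t_1}(\nu)-\alpha_{t_2}(\nu)$ is the integral from $t_1$ to $t_2$. The term $\nu=0$ of $\Phi$, if it occurs, must be read as $(t_2-t_1)y^{1/2}$, as in \cite{BN}.
\end{remark}

\section{The action of $\Aut^+(Q,\Z^2)$}
Let $\Aut^+(Q,\Z^2)$ be the group of $\gamma\in\operatorname{SL}_2(\Z)$ with $Q\circ\gamma=Q$ and $\gamma C_Q=C_Q$. Such a $\gamma$ preserves $uv$, the orientation and a branch of $uv=-1$. It therefore acts by $(u,v)\mapsto(e^\ell u,e^{-\ell}v)$ for some $\ell=\ell(\gamma)\in\R$. Thus $\gamma c(t)=c(t+\ell)$ and $\gamma c^\perp(t)=c^\perp(t+\ell)$, and consequently
\begin{equation}\label{shift}
G_\tau(\gamma\nu,t+\ell)=G_\tau(\nu,t),\qquad\alpha_{t_0+\ell}(\gamma\nu)=\alpha_{t_0}(\nu).
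\end{equation}
This gives Lemma 5.1 of \cite{zwegers}:

\begin{lemma}\label{aut}
For $c\in C_Q$, $\lambda\in\Z^2$, $\mu\in A^{-1}\Z^2$ and $\gamma\in\Aut^+(Q,\Z^2)$,
\begin{equation*}
\phi_{a+\lambda,b+\mu}^c=\e(B(a,\mu))\,\phi_{a,b}^c,\qquad\phi_{-a,-b}^c=\phi_{a,b}^c,\qquad\phi_{\gamma a,\gamma b}^{\gamma c}=\phi_{a,b}^c.
\end{equation*}
\end{lemma}

\begin{proof}
The first two relations follow as for $\Theta_{a,b}$. For the third, substitute $\gamma\nu$ for $\nu$ on the left and use \eqref{shift}.
\end{proof}

\section{An example: Cohen's function}
Take
\begin{equation*}
A=\begin{pmatrix}3&0\\0&-2\end{pmatrix},\quad
P=\begin{pmatrix}\sqrt{3/2}&1\\\sqrt{3/2}&-1\end{pmatrix},\quad
a=\begin{pmatrix}1/6\\0\end{pmatrix},\quad
b=\begin{pmatrix}1/6\\1/4\end{pmatrix},
\end{equation*}
and $t_2=-t_1=\log(\sqrt2+\sqrt3)$, so that $c_1=\frac1{\sqrt3}(-2,3)^T$ and $c_2=\frac1{\sqrt3}(2,3)^T$. For $\nu=(n+\frac16,j)^T$ we find $24Q(\nu)\equiv1\pmod{24}$, $\e(B(\nu,b))=\e(\frac1{12})(-1)^{n+j}$ and
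\begin{equation*}
B(\nu,c_1)B(\nu,c_2)=12(\nu_2^2-\nu_1^2),\qquad B(\nu,c_1^\perp)B(\nu,c_2^\perp)=2(9\nu_1^2-4\nu_2^2).
\end{equation*}
So \eqref{sigma} says that $\Phi_{a,b}^{c_1,c_2}=\e(\frac1{12})\phi_0$.

The matrix $\gamma=\left(\begin{smallmatrix}5&4\\6&5\end{smallmatrix}\right)\in\Aut^+(Q,\Z^2)$ satisfies $\gamma c_1=c_2$, $\gamma a\in-a+\Z^2$ and $\gamma b=-b+\mu$, where $\mu=(2,\frac52)^T\in A^{-1}\Z^2$ and $B(a,\mu)=1$. Lemma \ref{aut} gives $\phi_{a,b}^{c_1}=\phi_{\gamma a,\gamma b}^{c_2}=\phi_{a,b}^{c_2}$. By Theorem \ref{split} we get $\e(\frac1{12})\phi_0=\widehat\Phi_{a,b}$, so $\phi_0$ transforms according to Theorem \ref{modtrans}. The resulting multiplier on $\Gamma_0(2)$ is worked out in \cite[\S6]{zwegers}.

\section{A family of Maass waveforms}
Call a function $m$ on $\Z^2$ periodic if it factors through $(\Z/L\Z)^2$ for some $L\geq1$. Define $\Theta_m$, $\widehat\Phi_m$, $\Phi_m$ and $\phi_m$ by summing over the support of $m$ instead of $a+\Z^2$, with $m(\nu)$ in place of $\e(B(\nu,b))$. The following is Theorem 7.2 of \cite{zwegers}.

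\begin{theorem}
Let $m_1,\dots,m_k$ be periodic functions on whose supports $Q$ has no zero, and let $\gamma_1,\dots,\gamma_k\in\Aut^+(Q,\Z^2)$ satisfy $\sum_j(m_j-m_j\circ\gamma_j)=0$. Then
\begin{equation*}
F:=\sum_j\Phi_{m_j}^{c,\gamma_jc}
\end{equation*}
does not depend on $c\in C_Q$, and is a Maass waveform of weight $0$ and eigenvalue $1/4$ on a congruence subgroup of $\operatorname{SL}_2(\Z)$.
\end{theorem}

\begin{proof}
Theorem \ref{split} and Remark \ref{eigen} were proved term by term, so they hold with the bounded weights $m_j$. In particular $\Delta_0F=\frac14F$. By \eqref{shift},
\begin{equation*}
\phi_m^{\gamma c}=\phi_{m\circ\gamma}^c,\qquad\Theta_m(\tau,t+\ell(\gamma))=\Theta_{m\circ\gamma}(\tau,t).
\end{equation*}
The first relation shows that the correction terms cancel in the sum over $j$. With $c=c(t_0)$ we thus have
\begin{equation*}
F(\tau)=\sum_j\int_{t_0}^{t_0+\ell(\gamma_j)}\Theta_{m_j}(\tau,t)\,dt.
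\end{equation*}
By the second relation, the derivative of this with respect to $t_0$ is zero.

It remains to identify a group. Let $L$ be an even common period of the $m_j$, and replace $A$, $P$, $\nu$ by $L^2A$, $LP$, $\nu/L$. This leaves the kernel unchanged and makes the lattice even. In the new notation, each of the integrals above is a linear combination of the functions $\widehat\Phi_{a,0}$ with the same limits of integration and $a\in\mathcal D:=A^{-1}\Z^2/\Z^2$. For these, Theorem \ref{modtrans} becomes
\begin{equation*}
\begin{split}
\widehat\Phi_{a,0}(\tau+1)&=\e(Q(a))\,\widehat\Phi_{a,0}(\tau),\\
\widehat\Phi_{a,0}(-1/\tau)&=|\mathcal D|^{-1/2}\sum_{p\in\mathcal D}\e(-B(a,p))\,\widehat\Phi_{p,0}(\tau).
\end{split}
\end{equation*}
These are the formulas defining the Weil representation of $\mathcal D$. For an even lattice of even rank, that representation is trivial on $\Gamma(N)$, where $N$ is the least positive integer with $NQ(a)\in\Z$ for all $a\in\mathcal D$ (see for example \cite{stromberg}; this classical fact is used only here). So $F$ is invariant under $\Gamma(N)$. Finally, every $\widehat\Phi_{a,0}$ is $O(y^{1/2})$ for $y\geq1$ by \eqref{pos}, so $F$ has moderate growth at all cusps.
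\end{proof}

\end{document}
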